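\documentclass[10pt]{iopart}
\usepackage{amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Db}{\bar{D}}

\begin{document}
\title{Clifton's spacetime admits a smooth interior which collapses to a naked singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The naked singularity of Clifton's solution of vacuum $f(R)=R^{1+\delta}$ gravity is present from the big bang onwards. We prove that, in the same theory and with the same exterior, a naked singularity can form from smooth initial data. For $-1/2<\delta<1/4$, $\delta\neq0$, an arbitrarily small neighbourhood of Clifton's singularity on a time slice can be replaced by a smooth vacuum ball which develops a curvature singularity visible from null infinity. The singularity is strong for $\delta>0$. The collapse is described by any of an infinite sequence of real analytic self-similar solutions, which are constructed without numerical input.
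\end{abstract}

\section{Introduction}

The acceleration of the cosmic expansion has motivated an extensive study of metric $f(R)$ gravity (see \cite{review} for a review). In the absence of matter the action is proportional to $\int d^4x\sqrt{-g}\,f(R)$ and the field equations are
\be\label{fR}
f'(R)R_{ab}-\frac{f(R)}{2}\,g_{ab}=\nabla_a\nabla_b f'(R)-g_{ab}\Box f'(R)\;.
\ee
The Ricci scalar propagates, so gravitational collapse is possible even in a spherically symmetric vacuum. One would like to know whether its outcome is always hidden from distant observers. We consider this question for $f(R)=R^{1+\delta}$, understood as $R|R|^\delta$ when $R<0$.

Clifton \cite{Clifton} found an exact solution of this theory describing a central object in a spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. Faraoni \cite{Faraoni} argued that, for small $\delta>0$, this object is a strong naked singularity. His later analysis \cite{Faraoni2} found apparent horizons at early times, which then disappear (see \cite{map} for generalizations). This singularity, however, exists on every time slice, and it does not show that regular conditions can evolve into a naked singularity. Models of such an evolution in $f(R)$ gravity have used matter sources, {\em e.g.}, a homogeneous fluid \cite{Ziaie}, and the matching of a homogeneous interior to an exterior is strongly constrained \cite{OS}.

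More is known in General Relativity. Christodoulou \cite{Chr94} constructed self-similar naked singularities for a massless scalar field (see also \cite{Brady}). There are analogues in Brans-Dicke theory \cite{BD}, in vacuo \cite{RSR}, and with charge \cite{Zheng}, all with limited differentiability. Smooth examples exist for wave maps \cite{BW} and perfect fluids \cite{GHJ}, and smooth exterior regions exist for the scalar field \cite{CK}. The work closest to ours is that of Zhang and An \cite{ZA,AZ} on a scalar field with an exponential potential, which is the Einstein frame version of our theory. They derived the self-similar dynamical system, analyzed its critical points, and found naked singularities numerically. Their solutions are continued through the past light cone of the singularity with a free branching parameter, without imposing smoothness there. This is not sufficient in $f(R)$ gravity. The physical curvature contains second derivatives of the scalar field, so a solution which is rough on that cone is already singular on the initial slice. The same obstruction was noted in \cite{AZ} for the five-dimensional lift of Christodoulou's solution.

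Here we prove the following result, in which $t$, $\bar r$ and $C_2$ are the time, the isotropic radius and the mass parameter of Clifton's metric~(\ref{clifton}).

\medskip\noindent
{\bf Theorem.} {\em Let $-1/2<\delta<1/4$, $\delta\neq0$, $C_2\geq0$, $t_1>0$ and $\bar r_1>C_2$. There are smooth, complete, spherically symmetric initial data for eq.~(\ref{fR}) on $\mathbb{R}^3$ which coincide, outside a ball, with Clifton's data on $\{t=t_1,\ \bar r\geq\bar r_1\}$, and whose maximal future Cauchy development has the following properties.
\begin{enumerate}
\item The central geodesic ends at a singularity $O$, with $|R|\propto\tau^{-2}$ in terms of the remaining proper time $\tau$. For $\delta>0$ the singularity is strong in Tipler's sense along this geodesic.
\item The development is bounded to the future by the outgoing light cone of $O$, to which the metric extends in $C^1$ away from $O$. The generators of this cone leave $O$ with $R$ divergent and reach infinite radius at infinite affine parameter.
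\item There is no black hole: every event lies on a future complete outgoing null geodesic which reaches infinite radius. Future null infinity is incomplete.
\end{enumerate}}

\medskip\noindent
Incompleteness is meant in the sense of \cite{Chr99,RSR}, recalled in Sec.~7. The range of $\delta$ includes all the non-zero values allowed by the bound $|\delta|\lesssim10^{-5}$ quoted in \cite{Faraoni}. To our knowledge, this is the first proof that naked singularities form from smooth data either in vacuum $f(R)$ gravity or for a scalar field with an exponential potential.

The collapsing core is obtained by matching solutions which oscillate around a singular static solution. This mechanism is known from supercritical heat equations and from Newtonian collapse \cite{CRS}, and countable families also occur in \cite{BW}. The idea of truncating a self-similar core goes back to \cite{Chr94}. Here the truncation is arranged so as to reach a prescribed exterior exactly.

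\section{Clifton's solution and the field equations}

Clifton's line element is
\be\label{clifton}
ds^2=-A_2dt^2+t^{\frac{2\delta(1+2\delta)}{1-\delta}}\left(1+\frac{C_2}{\bar r}\right)^4A_2^{\,q+2\delta-1}\left(d\bar r^2+\bar r^2d\omega^2\right),
\ee
where $d\omega^2$ is the metric of the unit sphere, $q=\sqrt{1-2\delta+4\delta^2}$, and $A_2=[(\bar r-C_2)/(\bar r+C_2)]^{2/q}$. Its Ricci scalar \cite{Faraoni} can be written as
\be
R=-\frac{6\delta(1+\delta)(1+2\delta)(1-4\delta)}{(1-\delta)^2\,t^2A_2}\;.
\ee
Hence $R$ and $\delta$ have opposite signs in the range of the theorem. All our solutions belong to this branch. We set
\be
\beta=\frac{\delta}{1-\delta}\;,\qquad\alpha=3\beta^2\;,\qquad\gamma=\frac{1}{1-\alpha}\;,
\ee
so that $0<|\beta|<1/3$ and $0<\alpha<1/3$, and define $\Phi$ and $\tilde g_{ab}$ by
\be\label{frame}
R=-6\beta(1+2\beta)\,e^{2(1+\beta)\Phi}\;,\qquad\tilde g_{ab}=e^{2\beta\Phi}g_{ab}\;.
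\ee
Since $e^{2\beta\Phi}\propto f'(R)$, this is the usual passage to the Einstein frame \cite{review}, and eq.~(\ref{fR}) is equivalent to
\be\label{einstein}
\tilde R_{ab}=2\alpha\,\partial_a\Phi\,\partial_b\Phi-\alpha e^{2\Phi}\tilde g_{ab}\;,\qquad\tilde\Box\Phi=-e^{2\Phi}\;.
\ee
The Cauchy problem is understood through this equivalence.

For $\tilde g=-\Omega^2du\,dv+r^2d\omega^2$, eqs.~(\ref{einstein}) consist of the wave equations
\bea
&&(rr_u)_v=-\frac{\Omega^2}{4}\left(1+\alpha r^2e^{2\Phi}\right),\label{w1}\\
&&r\Phi_{uv}+r_u\Phi_v+r_v\Phi_u=\frac{r\Omega^2}{4}\,e^{2\Phi}\;,\label{w2}\\
&&(\ln\Omega^2)_{uv}=-\frac{2r_{uv}}{r}-2\alpha\Phi_u\Phi_v-\frac{\alpha}{2}\,\Omega^2e^{2\Phi}\;,\label{w3}
\eea
and of the constraints, which these equations propagate,
\be\label{ray}
\left(r_u/\Omega^2\right)_u=-\alpha r\Phi_u^2/\Omega^2\;,\qquad\left(r_v/\Omega^2\right)_v=-\alpha r\Phi_v^2/\Omega^2\;.
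\ee
Where $\nu\equiv-r_u$ and $\lambda\equiv r_v$ are positive, let $D=(r/\lambda)\partial_v$ and $\Db=-(r/\nu)\partial_u$. These are the derivatives with respect to $\ln r$ along outgoing and ingoing rays. In terms of
\bea
&&\Psi=\Phi+\ln r\;,\qquad y=D\Psi\;,\qquad z=\Db\Psi\;,\nonumber\\
&&h=4\nu\lambda/\Omega^2\;,\qquad w=e^{2\Psi}/h\;,\qquad Q=h^{-1}+\alpha w\;,
\eea
eqs.~(\ref{w1}), (\ref{ray}) and (\ref{w2}) become, respectively,
\bea
\fl D\ln\nu=\Db\ln\lambda=Q-1\;,\label{a}\\
\fl D\ln h=Q-1-\alpha(1-y)^2\;,\qquad\Db\ln h=Q-1-\alpha(1-z)^2\;,\label{b}\\
\fl Dz=Q-w-y-(Q-1)z\;,\qquad\Db y=Q-w-z-(Q-1)y\;.\label{c}
\eea
The first equality in~(\ref{a}) is an identity and, given~(\ref{a}), the two equations~(\ref{c}) are equivalent. Eq.~(\ref{w3}) follows from the others by differentiating the first constraint with respect to $v$.

In the Einstein frame, and after a constant rescaling of the coordinates, (\ref{clifton}) takes Fonarev's form \cite{Fonarev}
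\bea
&&\tilde g=\eta^{2\alpha\gamma}\left[-A^bd\eta^2+A^{-b}d\rho^2+A^{1-b}\rho^2d\omega^2\right],\label{fonarev}\\
&&e^{2\Phi}=(1-3\alpha)\gamma^2\eta^{-2\gamma}A^{-b}\;,
\eea
where $\eta$ is conformal time, $A=1-2m/\rho$, $m\propto C_2$, and $b=(1+\alpha)^{-1/2}<1$. The coordinate $x=\int_{2m}^\rho A^{-b}d\rho$ is finite and $u,v=\eta\mp x$ are null. For $m>0$ the singularity $x=0$ is therefore timelike and visible at all times, as Maeda \cite{Maeda} found for non-negative potentials.

We need two further facts. First, $r=\eta^{\alpha\gamma}\rho A^{(1-b)/2}$ has $\lambda>0$ everywhere, and $\partial_x\ln r\to\infty$ as $x\to0$. Thus $\nu>0$ on all sufficiently small spheres of a given slice. By eq.~(\ref{w1}), $\nu$ remains positive on their future outgoing cones. Second,
\be
\Psi=\mbox{const}+\ln(\rho/\eta)+(1/2-b)\ln A\;.
\ee
On an outgoing cone $\rho/\eta\to1$, $(\partial_\eta+\partial_x)\Psi=o(1/\rho)$ and $(\partial_\eta+\partial_x)\ln r\sim\gamma/\rho$. Hence, on such a cone,
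\be\label{far}
r\to\infty\;,\qquad\Psi\ \mbox{is bounded}\;,\qquad y\to0\;.
\ee

\section{Self-similar solutions}

In the coordinates $u<0$ and $r>0$ the metric is
\be\label{bondi}
\tilde g=-\frac{4\nu}{h}\,du\,(dr+\nu\,du)+r^2d\omega^2\;.
\ee
We look for solutions in which $h$, $\Psi$ and $B\equiv\gamma r/(-u\nu)$ depend only on $s=\ln r-\gamma\ln(-u)$. On functions of $s$ one has $D=d/ds$ (denoted by a prime) and $\Db=(1-B)\,d/ds$. The definition of $z$ and the compatibility of the two equations~(\ref{b}) give
\be\label{alg}
z=(1-B)y\;,\qquad Q=1+\alpha-\alpha yz\;.
\ee
The remaining equations are
\bea
&&B'=(2-Q)B\;,\qquad z'=Q-w-y-(Q-1)z\;,\nonumber\\
&&w'=wy\left[2-\alpha(2-y-z)\right].\label{S}
\eea
This is the system of \cite{ZA} in different variables.

Conversely, eqs.~(\ref{alg}) and (\ref{S}) imply $Q'=-\alpha y[Q(2-y-z)-2w]$, and therefore
\be\label{H}
(Q-\alpha w)'=-\alpha y(2-y-z)(Q-\alpha w)\;.
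\ee
If $B$, $w$ and $Q-\alpha w$ are positive at one point, they remain so. Setting $h=1/(Q-\alpha w)$ and $e^{2\Psi}=wh$, one finds $\Psi'=y$ and recovers eqs.~(\ref{a})--(\ref{c}). Every such orbit thus yields a solution of eq.~(\ref{fR}).

The system is singular at the centre $B=0$ and on the ingoing null cone $B=1$. To study both, we use for $0<B<2$ the variables
\be
\vartheta=\frac{B}{2-B}\;,\quad E=\vartheta^2\;,\quad p=\frac{y+z}{2}\;,\quad d\sigma=(1+\vartheta)\,ds\;,
\ee
so that $y=(1+\vartheta)p$ and $z=(1-\vartheta)p$. With an overdot for $d/d\sigma$,
\bea
&&\dot E=2(2-Q)E\;,\qquad\dot w=2wp\,(1-\alpha+\alpha p)\;,\nonumber\\
&&(1-E)\,\dot p=(1-p)Q-w+(2-Q)Ep\;,\label{E}
\eea
where $Q=1+\alpha-\alpha(1-E)p^2$. The line $p=0$, $w=1+\alpha$ is invariant. It represents the static power-law solution of Clifton and Barrow \cite{CB}, which is singular at $r=0$.

We use the classical Briot-Bouquet theorem in the following form. Let ${\bf F}(X,{\bf Y})$ and ${\bf Y}_0(c)$ be analytic, with ${\bf F}(0,{\bf Y}_0(c))=0$, and suppose that no eigenvalue of $J=\partial_{\bf Y}{\bf F}(0,{\bf Y}_0(0))$ is a positive integer. Then, for small $c$, the equation $X\,d{\bf Y}/dX={\bf F}$ has a unique analytic solution with ${\bf Y}(0)={\bf Y}_0(c)$, and this solution is jointly analytic in $(X,c)$ near $(0,0)$.\footnote{The operator $X\,d/dX-J$ has a bounded inverse on absolutely summable power series without constant term. The statement follows by rescaling $X$ and applying the analytic implicit function theorem.}

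Consider first the centre. With $X=e^{2\sigma}$, $E=X\hat E$ and $w=X\hat w$, eqs.~(\ref{E}) read
\bea
&&X\hat E_X=(1-Q)\hat E\;,\qquad X\hat w_X=\left[p(1-\alpha+\alpha p)-1\right]\hat w\;,\nonumber\\
&&Xp_X=\frac{(1-p)Q-X\hat w+(2-Q)X\hat Ep}{2(1-X\hat E)}\;.
\eea
The right hand sides vanish at $X=0$, $(\hat E,\hat w,p)=(\kappa,1,1)$, where the eigenvalues are $0,0,-1/2$. We obtain a family of {\em central solutions}, analytic in $(X,\kappa)$. The member $\kappa=0$ has $E\equiv0$.

For $\kappa>0$ the centre is regular. Indeed, $T=re^{-\sigma}$ satisfies $D\ln T=-\vartheta$ and $\Db\ln T=\vartheta$, while for any two radial functions
\be\label{inverse}
\tilde g^{ab}\partial_af_1\,\partial_bf_2=\frac{h}{2r^2}\left(Df_1\,\Db f_2+\Db f_1\,Df_2\right).
\ee
It follows that
\be\label{centre}
\tilde g=-\frac{dT^2}{h\hat E}+\frac{dr^2}{h}+r^2d\omega^2\;,\qquad e^{2\Phi}=\frac{h\hat w}{T^2}\;.
\ee
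Here $h$, $\hat E$ and $\hat w$ are positive analytic functions of $X=r^2/T^2$, and $h=1+O(X)$. Both $\tilde g$ and $\Phi$ are therefore analytic at $r=0$, $T>0$ in the Cartesian coordinates associated with $r$. On the centre $T\propto(-u)^\gamma$, because $\sigma-s$ converges as $s\to-\infty$. We call $O$ the endpoint $T=0$ of the centre.

Consider now the cone $E=1$, which is the past light cone of $O$. With $X=E-1$ as independent variable,
\be
\fl Xp_X=-\frac{(1-p)Q-w+(2-Q)Ep}{2(2-Q)E}\;,\qquad Xw_X=X\,\frac{wp\,(1-\alpha+\alpha p)}{(2-Q)E}\;.
\ee
At $X=0$ the first numerator is $1+\alpha-w-2\alpha p$. The right hand sides thus vanish at
\be\label{cone}
p=\epsilon\;,\qquad w=1+\alpha-2\alpha\epsilon\;,
\ee
where the eigenvalues are $0$ and $\alpha/(1-\alpha)\in(0,1/2)$. We obtain a family of {\em cone solutions}, analytic in $(E,\epsilon)$ on both sides of $E=1$. The member $\epsilon=0$ is the Clifton-Barrow line. These solutions are free of the mode $|E-1|^{\alpha/(1-\alpha)}$ in $p$, which would make the second derivatives of $\Phi$ unbounded on the cone.

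\section{Matching the centre to the light cone}

We now show that infinitely many central solutions are also cone solutions. We begin with the central solution $\kappa=0$, for which $Q=1+\alpha-\alpha p^2$ and $w>0$. Define $k=1-\alpha+\alpha p$ and $L=(1-p)(2+p)-w$. Eqs.~(\ref{E}) with $E=0$ give
\be
\dot p=L-(1-p^2)k\;,\qquad\dot L=(1-p)^2k-\left[1+2\alpha p(1-p)\right]L\;.
\ee
As $\sigma\to-\infty$, $L\to0$ and the square bracket tends to $1$. Since $k>0$ for $p\geq-1$, integration of the second equation from $-\infty$ shows that $L>0$ as long as $p\geq-1$. The first equation then prevents $p$ from reaching $-1$, where $\dot p=L>0$. Consequently $0<w<(1-p)(2+p)$ and $|p|<1$, and the orbit is bounded and global. Along it,
\bea
&&\frac{d}{d\sigma}\left[w-(1+\alpha)\ln w+(1-\alpha)p^2+\frac{2\alpha}{3}p^3\right]\nonumber\\
&&\qquad=-2p^2k\left(1+\alpha+\alpha p-\alpha p^2\right).
\eea
For $|p|\leq1$ the right hand side is negative unless $p=0$. Hence $w$ stays away from zero as $\sigma\to+\infty$ and, by LaSalle's invariance principle, the limit set is an invariant subset of $\{p=0\}$. The orbit therefore converges to the fixed point $(p,w)=(0,1+\alpha)$. By uniqueness, it does not reach this point at finite $\sigma$.

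The linearization at this point in the plane $E=0$ has eigenvalues $\mu$ and $\bar\mu$, where
\be
\mu=-\frac{1+\alpha}{2}+\frac{i}{2}\sqrt{(1+\alpha)(7-9\alpha)}\;.
\ee
These eigenvalues are listed in \cite{ZA}, where the point is set aside. Choose a complex coordinate $\zeta$, real-linear in $(p,w-1-\alpha)$, in which the linearization is $\dot\zeta=\mu\zeta$. Since the line $\zeta=0$ is invariant, the full system gives
\be
\dot\zeta/\zeta=\mu+O(E+|\zeta|)\;.
\ee
We can therefore fix $c,d>0$ and $E_*\in(0,1)$ so that, in the cylinder $|\zeta|\leq d$, $0\leq E\leq E_*$,
\be\label{cyl}
\fl \frac{d\ln|\zeta|}{d\sigma}\leq-c\;,\qquad\frac{d\arg\zeta}{d\sigma}\geq c\;,\qquad E\leq\dot E\leq3E\;,\qquad|p|\leq\frac12\;.
\ee

Fix $\sigma_0$ at which the solution $\kappa=0$ has $0<|\zeta|<d$. By continuous dependence the same holds for small $\kappa>0$, with $0<E(\sigma_0)=O(\kappa)$ and with $\arg\zeta(\sigma_0)$ continuous and bounded in $\kappa$. By~(\ref{cyl}), the solution stays in the cylinder until it crosses the plane $E=E_*$ transversally, at a point $\zeta_*(\kappa)\neq0$. The interval of $\sigma$ needed for this diverges as $\kappa\to0$. Thus $|\zeta_*|$ and the accumulated angle $\arg\zeta_*$ are continuous in $\kappa$, and
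\be\label{spiral}
|\zeta_*(\kappa)|\to0\;,\qquad\arg\zeta_*(\kappa)\to+\infty\qquad\mbox{as }\kappa\to0^+\;.
\ee

For small $\epsilon$, the cone solutions extend down to $E=E_*$ by continuous dependence. There they trace an analytic curve through $\zeta=0$. Their $\epsilon$-derivative at $\epsilon=0$ solves a linear system which is regular for $0<E<1$. By~(\ref{cone}) it is non-zero at $E=1$, so it does not vanish at $E_*$. Near the origin, the half $\epsilon>0$ of the curve is therefore a graph $\arg\zeta=\chi(|\zeta|)$, with $\chi$ continuous and bounded.

By~(\ref{spiral}), the continuous function $\arg\zeta_*-\chi(|\zeta_*|)$ of $\kappa$ takes every sufficiently large value in $2\pi\mathbb{Z}$. At each such $\kappa$ the two solutions meet at a regular point of~(\ref{E}), and so they coincide. We obtain sequences $\kappa_j\to0^+$ and $\epsilon_j\to0^+$ labelling solutions which are analytic both at the centre and across the past cone.

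It remains to continue these solutions to $s=+\infty$, {\em i.e.}, to $u=0$. Let $W=w-1-\alpha$. At a fixed value $B_1$ slightly larger than $1$, both $z$ and $W$ are $O(\epsilon_j)$. For $B\geq B_1$ we have $y=-z/(B-1)$ and $Q=1+\alpha+\alpha z^2/(B-1)$. As long as $|z|+|W|$ is below a small fixed constant, eqs.~(\ref{S}) give $B'\geq B/2$ and
\be
\fl W'=O(|z|/B)\;,\qquad(z+W/\alpha)'=-\alpha\,(z+W/\alpha)+O(|z|/B)\;.
\ee
Since $\int ds/B$ is bounded, Gronwall's inequality yields $|z|+|W|=O(\epsilon_j)$ uniformly in $s$. For large $j$ the solution therefore exists for all $s$. The same equations show that $W$ converges and that $z+W/\alpha\to0$, so $z$ converges too. The function $h$ is positive throughout by eq.~(\ref{H}).

The functions $\Psi$, $\ln h$ and $\ln(Be^{-(1-\alpha)s})$ have $s$-derivatives $y$, $\alpha y(2-y-z)$ and $\alpha yz$. Each of these is $1/B$ times a convergent function, so the three functions have finite limits. Moreover,
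\be
\nu=\frac{\gamma r^\alpha}{Be^{-(1-\alpha)s}}\;,\qquad\left.\frac{\partial s}{\partial u}\right|_r=\frac{B\nu}{r}\;,
\ee
so their first derivatives in $(u,r)$ also extend continuously to $u=0$, $r>0$.

We conclude that {\em there is an infinite sequence of self-similar solutions which are real analytic on $\{u<0,\ r\geq0\}$ and extend in $C^1$ to the outgoing cone $\{u=0,\ r>0\}$.} On this cone $\Psi$, $h$ and $z$ are constant, $y=0$, and $\nu\propto r^\alpha$. Along ingoing rays $ds=(1-B)\,d\ln r$. The rays with $B<1$ therefore reach the centre before $O$, and those with $B>1$ reach $u=0$ at a positive radius.

\section{Strength of the singularity and quasi-local mass}

We return to the physical metric $g_{ab}$. By eq.~(\ref{centre}), the proper time left before $O$ on the central geodesic is $\tau=T^{1+\beta}/[(1+\beta)\sqrt\kappa\,]$, and eq.~(\ref{frame}) gives
\be\label{blowup}
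R=-\frac{6\beta(1+2\beta)}{(1+\beta)^2\,\kappa\,\tau^2}\;.
\ee
Thus $O$ is a curvature singularity, and different values of $\kappa_j$ give different solutions. On $u=0$ one has $|R|\propto r^{-2(1+\beta)}$. The affine parameter there, $\int e^{-2\beta\Phi}(\nu/h)\,dr\propto r^{1+2\beta+\alpha}$, is finite at $r=0$, so the generators of this cone emerge from the singularity.

The conformal transformation gives
\be
\fl R_{ab}=\tilde R_{ab}+2\beta\tilde\nabla_a\tilde\nabla_b\Phi+2\beta^2\partial_a\Phi\,\partial_b\Phi+\tilde g_{ab}\left(\beta\tilde\Box\Phi-2\beta^2\tilde g^{cd}\partial_c\Phi\,\partial_d\Phi\right).
\ee
If $n^a$ is the unit tangent of the central geodesic, on which $\Phi=-\ln T$, then
\be
R_{ab}n^an^b=\frac{3c_0}{\tau^2}\;,\qquad c_0=\frac{\beta(1+3\beta)(2+1/\kappa)}{3(1+\beta)^2}\;.
\ee
By isotropy, the parallel-frame components $\xi$ of a Jacobi field orthogonal to $n^a$ obey $d^2\xi/d\tau^2=-c_0\xi/\tau^2$. The exponents of this equation are $(1\pm\sqrt{1-4c_0})/2$. For $\delta>0$ we have $c_0>0$, and both exponents have positive real part. All these Jacobi fields, and the volumes which they span, then vanish at $O$. This is Tipler's condition for a strong singularity \cite{Tipler}. For $\delta<0$ one exponent is negative and the tidal stretching is infinite.

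The physical areal radius is ${\cal R}=re^{-\beta\Phi}$. By eq.~(\ref{inverse}), the Misner-Sharp mass $M$ satisfies
\be\label{mass}
1-\frac{2M}{{\cal R}}=\nabla^a{\cal R}\nabla_a{\cal R}=h\left[1+\beta(1-y)\right]\left[1+\beta(1-z)\right].
\ee
For large $j$ one has $|y|,|z|<2$ everywhere. Indeed, the solution is uniformly close to the orbit $\kappa=0$ for $\sigma\leq\sigma_0$, it obeys~(\ref{cyl}) from there to $E_*$, and $y,z=O(\epsilon_j)$ afterwards. Since $|\beta|<1/3$, the right hand side of~(\ref{mass}) is positive and bounded. These self-similar spacetimes have no apparent horizons, and $M\to0$ at $O$.

\section{A smooth interior for Clifton's solution}

Fix one of the self-similar solutions. In Clifton's spacetime, fix a sphere $S_1$ with $t=t_1$, $\bar r<\bar r_1$ and $\nu>0$, and let $r_1$ be its Einstein frame radius. We shall join the two solutions by a shell of initial data ending at $S_1$.

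In a region with $\nu,\lambda>0$, a spacelike radial curve can be parametrized by $\ell=\ln r$. Its tangent is $d/d\ell=\theta\Db+(1-\theta)D$, where the {\em slope} $\theta$ lies in $(0,1)$ and is small for a nearly outgoing curve. Let $G=he^{-2\alpha\Psi}$ and $P=z-y$. Eqs.~(\ref{b}) give
\be\label{G}
\fl \frac{dG}{d\ell}=e^{-2\alpha\Psi}+\alpha e^{2(1-\alpha)\Psi}-\left[1+\alpha+\alpha\Psi_\ell^2+\alpha\theta(1-\theta)P^2\right]G\;.
\ee

This is the only constraint on the data. To see this, take smooth $\theta$, $\Psi$, $P$ and a positive solution $G$. Choose positive functions $\nu$ and $\lambda$ on the curve, which amounts to a choice of null coordinates through $du=-\theta r\,d\ell/\nu$ and $dv=(1-\theta)r\,d\ell/\lambda$. Then $\Omega^2=4\nu\lambda/h$, $y=\Psi_\ell-\theta P$ and $z=y+P$ are known. Eq.~(\ref{w1}) gives $r_{uv}$, and hence $r_{uu}$ and $r_{vv}$, and eqs.~(\ref{ray}) define $\Omega_u$ and $\Omega_v$. These agree with the derivative of $\Omega$ along the curve precisely when~(\ref{G}) holds. Note that a solution of~(\ref{G}) which is initially positive remains so.

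Let $(\Psi_0,G_0)$ be the constant values on the cone $u=0$ of the self-similar solution, and $(\Psi_1,G_1)$ the values on $S_1$. We first set $\theta=0$ in~(\ref{G}). Starting from $G_0$, we show that profiles running from $\Psi_0$ to $\Psi_1$ can produce final values of $G$ on either side of $G_1$.

Let $\Psi^+$ pass linearly from $\Psi_0$ to $\Psi_1+N$ over a unit interval, remain constant over a second unit interval, and then descend to $\Psi_1$ with $\Psi_\ell=-\sqrt{(1+\alpha)/\alpha}$. At the end of the plateau $G\geq c_1e^{2(1-\alpha)N}$, with $c_1>0$ independent of $N$. The descent has length $N\sqrt{\alpha/(1+\alpha)}$, and on it $dG/d\ell\geq-2(1+\alpha)G$. The final value is therefore at least
\be
c_1\exp\left\{2N\left[1-\alpha-\sqrt{\alpha(1+\alpha)}\right]\right\}.
\ee
The exponent is positive because $(1-\alpha)^2-\alpha(1+\alpha)=1-3\alpha>0$. Fix $N$ so that the final value exceeds $G_1$, place the profile on an interval $[\ell_0,\ell_1]$ with $\ell_1=\ln r_1$, and set $r_0=e^{\ell_0}$.

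Next, let $\psi=\sin[n\pi(\ell-\ell_0)/(\ell_1-\ell_0)]$ with $n$ an integer, and take $\Psi=\Psi^++\psi$. As $n\to\infty$ the source in~(\ref{G}) stays bounded, while $\int_\ell^{\ell_1}\Psi_\ell^2\,d\ell\to\infty$ for every $\ell<\ell_1$. Variation of constants and dominated convergence give $G(\ell_1)\to0$. Fix $n$ so that $G(\ell_1)<G_1$.

Now let $\theta>0$ be a small constant, and let $S_0$ be the sphere $u=-\theta$, $r=r_0$ of the self-similar solution. It lies in the region $B>1$. As $\theta\to0$, its values of $(\Psi,G)$ tend to $(\Psi_0,G_0)$, and those of $y$ and $z$ stay bounded. The curves of slope $\theta$ through $S_0$ and $S_1$ in the two spacetimes define functions $\Psi$ and $P$ near $\ell_0$ and $\ell_1$.

By modifying $\Psi^+$ and $\psi$ on intervals whose length tends to zero with $\theta$, we obtain smooth functions $\Psi^+_\theta$ and $\psi_\theta$ with the following properties. Near the endpoints, $\Psi^+_\theta$ equals the functions $\Psi$ just defined and $\psi_\theta$ vanishes. Their first derivatives are bounded uniformly in $\theta$, and they converge to $\Psi^+$ and $\psi$ in $H^1$. We also extend $P$ smoothly across $[\ell_0,\ell_1]$, with a bound independent of $\theta$.

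Solve~(\ref{G}) with $\Psi=\Psi^+_\theta+a\psi_\theta$, $0\leq a\leq1$, starting from the value of $G$ on $S_0$. The coefficients of this linear equation converge in $L^1$ as $\theta\to0$. For small $\theta$ we thus still have $G(\ell_1)>G_1$ at $a=0$ and $G(\ell_1)<G_1$ at $a=1$, and some intermediate $a$ gives $G(\ell_1)=G_1$. By uniqueness for~(\ref{G}), the resulting shell $\Sigma_1$ carries exactly the self-similar data near $S_0$ and exactly Clifton's data near $S_1$.

Inside $S_0$ we continue the slice in the self-similar spacetime to a point of the centre with $-\theta<u<0$, keeping it spacelike and taking $T$ constant near the centre. This is possible because $S_0$ is spacelike separated from that point. Outside $S_1$ we bend the slice, within Clifton's spacetime, so that it coincides with $t=t_1$ for $\bar r\geq\bar r_1$. {\em For every small $\theta$ this gives smooth, complete data on $\Sigma\cong\mathbb{R}^3$ with the required exterior.}

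\section{Visibility from infinity}

Let $S_0=(-\theta,v_0)$ and $S_1=(u_1,v_1)$ in null coordinates. By the domain of dependence property, the future development of $\Sigma$ is self-similar for $v\leq v_0$, $u<0$, and is Clifton's solution for $u\leq u_1$. The first region contains the whole central geodesic up to $O$. We must control the remaining strip
\be
{\cal S}=\{u_1\leq u<0,\ v\geq v_0\}\cap J^+(\Sigma)\;.
\ee
Its past boundary consists of the ingoing segment $N_0$ issuing from $S_0$, the shell $\Sigma_1$, and the outgoing cone $N_1$ of $S_1$. Followed to the past, outgoing rays in ${\cal S}$ end on $N_0\cup\Sigma_1$, and ingoing rays end on $\Sigma_1\cup N_1$.

We keep the self-similar coordinate $u$ on $N_0$ and extend it by choosing $\ln\nu$ uniformly bounded on $\Sigma_1$. Secs.~4 and 6 and eq.~(\ref{far}) then provide constants $K$ and $r_2>r_1$, independent of $\theta$, such that
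\begin{itemize}
\item $|u_1|\leq K\theta$, since $du=-\theta r\,d\ell/\nu$ on $\Sigma_1$;
\item $|\ln h|,\ |\ln\nu|,\ |z|\leq K$ on $N_0\cup\Sigma_1$;
\item $r\geq r_0$ and $|\Psi|,|y|\leq K$ on $\Sigma_1\cup N_1$, with $|y|\leq1/8$ where $r\geq r_2$.
\end{itemize}
Suppose that, in a past subset of ${\cal S}$, the solution exists with $\nu,\lambda>0$ and satisfies
\be\label{boot}
\fl r\geq r_0/2\;,\qquad|\Psi|,|y|\leq K+1\;,\qquad|y|\leq1/4\ \mbox{ where }r\geq r_2\;.
\ee
Below, $C$ denotes constants independent of $\theta$ and of this subset. Along outgoing rays, eqs.~(\ref{a})--(\ref{c}) give
\bea
&&Dh=1+\alpha e^{2\Psi}-\left[1+\alpha(1-y)^2\right]h\;,\label{o1}\\
&&D\ln(\nu/h)=\alpha(1-y)^2\;,\label{o2}\\
&&D(\nu z)=\nu\,(Q-w-y)\;.\label{o3}
\eea
The source and the damping coefficient in~(\ref{o1}) lie in $[1,C]$. Hence $|\ln h|\leq C$, and $w$ and $Q$ are bounded. The right hand side of~(\ref{o2}) is bounded, and for $r\geq r_2$ it lies between $9\alpha/16$ and $25\alpha/16<2/3$. Along each outgoing ray, therefore,
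\be\label{nu}
\fl C^{-1}\leq\nu\leq Cr^{2/3}\;,\qquad\nu(r')\leq C\,(r'/r)^{\alpha/2}\,\nu(r)\quad\mbox{for }r'\leq r\;.
\ee
Integration of~(\ref{o3}) now gives $|z|\leq C$.

Along ingoing rays $|\partial_u\ln r|=\nu/r\leq Cr^{-1/3}$, and $u$ ranges over an interval of length at most $K\theta$. The derivatives $\Db\Psi$, $\Db y$ and $\Db\ln\lambda$ are bounded, by eqs.~(\ref{a}) and (\ref{c}) and the preceding estimates. The changes along such a ray, from $\Sigma_1\cup N_1$ to a point of radius $r$, thus obey
\be\label{change}
|\Delta\ln r|+|\Delta\Psi|+|\Delta y|+|\Delta\ln\lambda|\leq C\theta\,r^{-1/3}\;.
\ee
For small $\theta$ this strictly improves all the inequalities~(\ref{boot}), and $\nu$ and $\lambda$ stay away from zero on compact sets. We fix such a $\theta$.

On bounded ranges of $v$, these estimates bound $\ln r$, $\Phi$, their first derivatives, and $\ln\Omega$. Eq.~(\ref{w3}) then bounds the first derivatives of $\ln\Omega$. A smooth solution of a semilinear wave system in two dimensions, such as (\ref{w1})--(\ref{w3}), can be continued as long as its $C^1$ norm is locally bounded. By continuity, the solution exists on all of ${\cal S}$ and satisfies the estimates there.

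The functions $\ln r$, $\Phi$, $\ln\Omega$ and their $v$-derivatives are Lipschitz in $u$, locally uniformly in $v$, and extend continuously to $u=0$. Their $u$-derivatives satisfy linear equations along the outgoing rays, whose coefficients and data on $N_0$ are continuous up to $u=0$. The extension is therefore $C^1$.

By~(\ref{change}), $r\to\infty$ on every outgoing ray with $u_1\leq u\leq0$. The affine length of such a ray in the physical metric is proportional to
\be
\int e^{-2\beta\Phi}\Omega^2dv=4\int r^{2\beta}e^{-2\beta\Psi}\,\frac{\nu}{h}\,dr\;,
\ee
which diverges by~(\ref{nu}) and $2\beta>-1$. The rays with $u<u_1$ are those of Clifton's solution. They too are complete, since on them $e^{-2\beta\Phi}\Omega^2$ behaves as $\eta^{2(\alpha+\beta)\gamma}$, with exponent larger than $-1$. Every event thus sends light to infinity, and so does $O$, along $u=0$.

No point of $u=0$ belongs to a Cauchy development of $\Sigma$. If it did, the part of its causal past lying to the future of $\Sigma$ would be compact. But this set contains the central geodesic, on which $R$ is unbounded by~(\ref{blowup}). The region $u<0$ is therefore the maximal future development, and $u=0$ is its Cauchy horizon.

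Finally, consider the ingoing null geodesics leaving $N_1$, with tangents normalized to have a fixed scalar product with the affinely parametrized generator of $N_1$. Null infinity is called incomplete if their affine lengths in the development remain bounded as the starting point recedes to infinity \cite{Chr99,RSR}. (In the FLRW background these lengths diverge.) Up to a constant factor, the lengths are
\be\label{length}
\int_{u_1}^0\frac{(e^{-2\beta\Phi}\Omega^2)(u,v)}{(e^{-2\beta\Phi}\Omega^2)(u_1,v)}\,du\;,\qquad\Omega^2=4\lambda\,\frac{\nu}{h}\;.
\ee
The factors $e^{-2\beta\Phi}$ and $\lambda$ contribute bounded ratios, by~(\ref{change}). The same estimate shows that $\partial_v\ln(\nu/h)=\alpha(1-y)^2\lambda/r$ differs from its value at $(u_1,v)$ by at most $Cr^{-4/3}\lambda$, evaluated on $N_1$. This is integrable in $v$, so the ratio contributed by $\nu/h$ is also bounded. The lengths~(\ref{length}) are thus bounded uniformly in $v$. Together with Sec.~5, this completes the proof of the theorem.

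\section{Conclusions}

A naked singularity in vacuum $R^{1+\delta}$ gravity need not be present initially. Clifton's data, cut arbitrarily close to their singularity, can be completed smoothly so that the evolution creates a singularity visible from infinity. The case $C_2=0$ shows that this can happen inside an arbitrarily small sphere of the FLRW background. Read in the Einstein frame, the construction gives analytic self-similar naked singularities for the negative exponential potentials~(\ref{einstein}) with $0<\alpha<1/3$, whose self-similar collapse was studied numerically in \cite{ZA,AZ}.

The result has three limitations. First, the data are specially constructed and their stability is not addressed, so the generic form of cosmic censorship remains open in this theory. Second, only $C^1$ regularity is established at the Cauchy horizon, where $R$ is finite but other curvature components may diverge. Third, the solutions have $f''/f'=\delta/R<0$ and violate the Dolgov-Kawasaki stability condition \cite{DK}. They share this property with Clifton's solution itself, for small $\delta$ of either sign, since the usual requirement $\delta>0$ presupposes $R>0$. Whether smooth data can produce naked singularities on the branch $\delta/R>0$ remains to be determined.

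\end{document}
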